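\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\title[The Bishop-Phelps-Bollob\'as property on $C_0(L)$]
{A short proof of the Bishop-Phelps-Bollob\'as property for operators on $C_0(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acosta proved that the pair of complex spaces $(C_0(L),Y)$ has the Bishop-Phelps-Bollob\'as property for
operators whenever $Y$ is $\C$-uniformly convex. We give a short, self-contained proof. It uses no measures,
no weak compactness and no density theorem for norm attaining operators. It also shows that the function at
which the new operator attains its norm can be chosen independently of the given operator.
\end{abstract}

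\maketitle

\section{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every continuous linear functional on a Banach space is a
limit of norm attaining ones. Lindenstrauss \cite{Lin} showed that the same statement can fail for operators.
It does hold for weakly compact operators defined on spaces of continuous functions. This is due to
Schachermayer \cite{Sch} for real $C(K)$, and to Alaminos, Choi, Kim and Pay\'a \cite{ACKP} for real or
complex $C_0(L)$. Here $K$ is a compact Hausdorff space, $L$ is a locally compact Hausdorff space, and
$C_0(L)$ consists of the continuous functions on $L$ that vanish at infinity.

Bollob\'as \cite{Bol} observed that a functional and a point where it almost attains its norm can be
approximated simultaneously. The corresponding notion for operators was introduced in \cite{AAGM}. Write
$B_X$ and $S_X$ for the closed unit ball and the unit sphere of a Banach space $X$, and $\mathcal L(X,Y)$ for
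the bounded operators from $X$ to a Banach space $Y$. The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as
property for operators} (BPBp) if to each $0<\varepsilon<1$ there corresponds $\eta(\varepsilon)>0$ with the
following property. Whenever $T\in S_{\mathcal L(X,Y)}$ and $f\in S_X$ satisfy $\|Tf\|>1-\eta(\varepsilon)$,
there are $S\in S_{\mathcal L(X,Y)}$ and $g\in S_X$ with
\begin{equation}\label{bpb}
\|Sg\|=1,\qquad \|g-f\|<\varepsilon,\qquad \|S-T\|<\varepsilon .
\end{equation}

For uniformly convex $Y$, this property was obtained by Kim \cite{Kim} when $X=c_0$, by Kim, Lee and Lin
\cite{KLL} when $X=L_\infty(\mu)$, and by Kim and Lee \cite{KL} when $X$ is a real $C(K)$ space. The paper
\cite{KLL} also treats the complex spaces $c_0$ and $L_\infty(\mu)$ with a $\C$-uniformly convex range. Acosta
\cite[Theorem 2.4]{Ac} proved it for every complex $C_0(L)$ and every $\C$-uniformly convex $Y$, with $\eta$
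depending only on the modulus of $\C$-convexity of $Y$. Later, Choi and Kim \cite{CK} dealt with $c_0$-sums of
a uniformly convex space, and del R\'{\i}o \cite{dR} refined Acosta's theorem to range strongly exposing
operators.

The proof in \cite{Ac} first shows that every operator from $C_0(L)$ to $Y$ is weakly compact. It then uses the
Riesz, Radon-Nikod\'ym and Lusin theorems to localize the second adjoint to a compact set, takes a norm
attaining operator from \cite{ACKP}, and corrects it after a second localization. Weak compactness and Borel
functions in the bidual are also used in \cite{dR}. The arguments in \cite{KL} and \cite{CK} rest on density
theorems of Schachermayer and of Bourgain, respectively.

In this note we prove Acosta's theorem in full, using only the Hahn-Banach theorem, the completeness of the
spaces involved and inequalities between complex numbers. The idea is as follows. If $T$ almost attains its
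norm at $f$, a rank-one perturbation gives an operator $R$ near $T$ and a function $h$ that norms $R$ as
accurately as we wish, while $(f+h)/2$ still almost norms $T$. The function $h$ may be far from $f$. However,
an explicit contraction $V$ of $C_0(L)$ sends a function near $f$ to $h$, and a pointwise estimate shows that
$TV$ is near $T$. So $RV$ is near $T$, and it is normed as accurately as we wish at a function near $f$. It
remains to repeat this step and pass to the limit.

Several ingredients come from earlier work. Lemma \ref{small} is a version of \cite[Lemma 2.3]{Ac} with a
continuous function in place of a Borel set. Iterated rank-one perturbations go back to \cite{Lin}. A
rank-one perturbation followed by a midpoint estimate is used in \cite{Ac,KL,CK}, and our form of this step is
closest to \cite{CK}. Those three papers also compose with a contraction to move the norming point.
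Iterations that reduce the defect in norm attainment are used for operators between spaces of continuous
functions in \cite{JW,ABC,GMR,DR}. In particular, Dantas and del R\'{\i}o \cite{DR} first make $f$ unimodular
where $|f|$ is close to $1$, and then correct the phases of the representing measures following \cite{GMR}.
What we add is the contraction of Lemma \ref{move} and its pointwise estimate. It combines a phase correction
with a rank-one term like the one at the end of Acosta's proof. Since it is available for every $h$ in the unit
ball, neither localization nor a supply of norm attaining operators is needed.

\section{The result}

From now on the scalars are complex, $L$ is a locally compact Hausdorff space and $X=C_0(L)$. Inequalities
between functions are meant pointwise. The \emph{modulus of $\C$-convexity} of a nonzero Banach space $Y$ is
\[
\delta(s)=\inf_{y_1,y_2\in S_Y}\ \sup_{|\lambda|=1}\ \bigl(\|y_1+\lambda s y_2\|-1\bigr)\qquad(s>0),
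\]
and $Y$ is \emph{$\C$-uniformly convex} if $\delta(s)>0$ for all $s>0$ \cite{Glo}. We fix such a space $Y$.
By the triangle inequality, $\delta(s)\le s$.

The first lemma says that an operator which almost attains its norm at $m$ is small on functions that are
small where $|m|$ is close to $1$.

\begin{lemma}\label{small}
Let $0<s<1$, and let $T\in B_{\mathcal L(X,Y)}$ and $m\in B_X$ satisfy $\|Tm\|>1-\delta(s)/2$. Then, for
$z\in X$ and $a,b>0$,
\[
|z|\le a+b\,(1-|m|)\quad\Longrightarrow\quad \|Tz\|\le a+bs .
\]
\end{lemma}

\begin{proof}
Put $z_1=az/\max\{|z|,a\}$ and $w=(z-z_1)/b$. These functions belong to $X$, with $\|z_1\|\le a$ and
$|w|=\max\{|z|-a,0\}/b\le 1-|m|$. So it is enough to show that $\|Tw\|\le s$.

Suppose that $\|Tw\|>s$, and let $r=\|Tm\|\in(0,1]$. For $|\lambda|=1$ the function $m+\lambda rs\,w/\|Tw\|$
lies in $B_X$. Hence
\[
1\ \ge\ r\sup_{|\lambda|=1}\Bigl\|\frac{Tm}{r}+\lambda s\frac{Tw}{\|Tw\|}\Bigr\|
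\ >\ \Bigl(1-\frac{\delta(s)}2\Bigr)\bigl(1+\delta(s)\bigr)\ \ge\ 1,
\]
a contradiction.
\end{proof}

For $f\in S_X$ and $0<t<1$ we define
\[
\Phi_t(f)=\frac{f}{\max\{|f|,\,1-t\}}\in X .
\]
The denominator lies between $1-t$ and $1$, and $|f|\le|\Phi_t(f)|\le 1$. Therefore
\begin{equation}\label{phi}
\Phi_t(f)\in S_X\qquad\text{and}\qquad \|\Phi_t(f)-f\|\le t .
\end{equation}

\begin{lemma}\label{move}
Let $0<t<1$, $f\in S_X$, $h\in B_X$ and $m=(f+h)/2$. There is $V\in B_{\mathcal L(X,X)}$ such that
$V(\Phi_t(f))=h$ and
\[
|Vx-x|\le 2t+\frac6t\,(1-|m|)\qquad(x\in B_X).
\]
\end{lemma}

\begin{proof}
Write $g=\Phi_t(f)$ and $v=\min\{1,(1-|f|)/t\}$. Then $v\colon L\to[0,1]$ is continuous, and $|g|=1$ wherever
$v<1$. Take $\varphi\in S_{X^*}$ with $\varphi(g)=1$ and set
\[
Vx=\bigl((1-v)\,\overline g\,x+v\,\varphi(x)\bigr)\,h\qquad(x\in X).
\]
The factor in front of $h$ is continuous and bounded by $\|x\|$, and it equals $1$ when $x=g$. Thus $V$ maps
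$X$ into $X$, $\|V\|\le1$ and $Vg=h$. For $x\in B_X$ we have, by \eqref{phi},
\begin{equation}\label{Vx}
|Vx-x|=\bigl|(1-v)\,\overline g\,(h-g)\,x+v\,(\varphi(x)h-x)\bigr|\le t+|h-f|+2v .
\end{equation}
The parallelogram law gives $|h-f|^2\le4(1-|m|^2)\le 8(1-|m|)$, and the inequality $2|m|\le 1+|f|$ gives
$1-|f|\le2(1-|m|)$. Consequently
\[
|h-f|\le t+\frac{|h-f|^2}{4t}\le t+\frac2t\,(1-|m|)\qquad\text{and}\qquad v\le\frac2t\,(1-|m|).
\]
Substituting these bounds in \eqref{Vx} finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a locally compact Hausdorff space and let $Y$ be a $\C$-uniformly convex Banach space with modulus
$\delta$. Then $(C_0(L),Y)$ has the BPBp, with
\[
\eta(\varepsilon)=\frac{\varepsilon}{48}\;\delta\Bigl(\frac{\varepsilon^2}{576}\Bigr).
\]
Moreover, the function $g$ in \eqref{bpb} can be chosen to depend only on $f$ and $\varepsilon$.
\end{theorem}

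\begin{proof}
For $0<t<1$ put $\gamma(t)=t\,\delta(t^2)/2$. Then $0<\gamma(t)<t$ and
$\eta(\varepsilon)=\gamma(\varepsilon/24)$.

\medskip\noindent
\textbf{Claim.} \emph{Let $T\in B_{\mathcal L(X,Y)}$ and $f\in S_X$ satisfy $\|Tf\|>1-\gamma(t)$. For every
$\theta>0$ there is $T'\in B_{\mathcal L(X,Y)}$ such that}
\[
\|T'(\Phi_t(f))\|>1-\theta\qquad\text{\emph{and}}\qquad\|T'-T\|\le 11t .
\]

To prove it, take $y^*\in S_{Y^*}$ with $y^*(Tf)=\|Tf\|$ and define
\[
Rx=(1-t)\,Tx+t\,y^*(Tx)\,\frac{Tf}{\|Tf\|}\qquad(x\in X).
\]
Since $Rf=Tf$, we have $1-\gamma(t)<\|R\|\le1$. Also $\|R-T\|\le2t$, so $R_1=R/\|R\|$ satisfies
$\|R_1-T\|\le3t$. Choose $h\in B_X$ with $\|Rh\|$ so close to $\|R\|$ that
\[
\|Rh\|>1-\gamma(t)\qquad\text{and}\qquad\|R_1h\|>1-\theta .
\]
After multiplying $h$ by a scalar of modulus one, we may assume that $y^*(Th)\ge0$. Then
\[
1-\gamma(t)<\|Rh\|\le 1-t+t\,y^*(Th),
\]
so $y^*(Th)>1-\delta(t^2)/2$. The same lower bound holds for $y^*(Tf)$. Hence $m=(f+h)/2$ satisfies
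$\|Tm\|>1-\delta(t^2)/2$.

Let $V$ be given by Lemma \ref{move}. Applying Lemma \ref{small} with $s=t^2$ to the functions $z=Vx-x$,
$x\in B_X$, we get
\[
\|TV-T\|\le 2t+\frac6t\,t^2=8t .
\]
The operator $T'=R_1V$ has norm at most one, $\|T'(\Phi_t(f))\|=\|R_1h\|>1-\theta$, and
\[
\|T'-T\|\le\|(R_1-T)V\|+\|TV-T\|\le 11t .
\]
This proves the Claim.

\medskip
Now let $0<\varepsilon<1$, and let $T\in S_{\mathcal L(X,Y)}$ and $f\in S_X$ satisfy
$\|Tf\|>1-\eta(\varepsilon)$. Put
\[
t_n=\frac{\varepsilon}{24\cdot2^{n}},\qquad f_0=f,\qquad f_{n+1}=\Phi_{t_n}(f_n)\qquad(n\ge0).
\]
Starting from $T_0=T$, apply the Claim successively to $T_n$ and $f_n$, with $t=t_n$ and
$\theta=\gamma(t_{n+1})$. In view of \eqref{phi}, we obtain operators $T_n\in B_{\mathcal L(X,Y)}$ such that
\[
\|T_nf_n\|>1-\gamma(t_n),\qquad\|T_{n+1}-T_n\|\le11t_n,\qquad\|f_{n+1}-f_n\|\le t_n .
\]
Since $\sum_{n\ge0}t_n=\varepsilon/12$, the sequences $(T_n)$ and $(f_n)$ converge in norm to some
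$S\in B_{\mathcal L(X,Y)}$ and $g\in S_X$, with $\|S-T\|\le11\varepsilon/12$ and $\|g-f\|\le\varepsilon/12$.
Finally $\|Sg\|=\lim_n\|T_nf_n\|=1$, so $\|S\|=1$ and \eqref{bpb} holds. The sequence $(f_n)$, and hence $g$,
depends only on $f$ and $\varepsilon$.
\end{proof}

The complex space $L_1(\mu)$ is $\C$-uniformly convex by \cite[Theorem 1]{Glo}. So is $L_p(\mu)$ for
$1<p<\infty$, being uniformly convex. We thus recover the application given in \cite{Ac}.

\begin{corollary}
For every locally compact Hausdorff space $L$, every positive measure $\mu$ and $1\le p<\infty$, the pair of
complex spaces $(C_0(L),L_p(\mu))$ has the BPBp.
\end{corollary}

We end with two remarks on the proof. First, if $|f|$ takes no values other than $0$ and $1$, then
$\Phi_t(f)=f$ for all $t$. In that case $S$ attains its norm at $f$ itself.

Second, the proofs of both lemmas and of Theorem \ref{main} are valid without change for real scalars, with
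$\lambda=\pm1$ in the definition of $\delta$. This real modulus is positive when $Y$ is uniformly convex, so the
theorem of Kim and Lee \cite{KL} follows as well. It vanishes on $(0,1)$ for the real space $\ell_1$, so the
argument does not address the question about the real pair $(c_0,\ell_1)$ posed in \cite{Ac}.

\end{document}
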